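\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The Optimal Rate of PIR Array Codes for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A PIR array code spreads a database of $p$ parts over $m$ servers with $t$ cells each, so that every part can be recovered from $k$ disjoint sets of servers. Blackburn and Etzion found the largest PIR rate $k/m$ when $s=p/t$ is at most $2$, and its limit as $t\to\infty$ for every $s$. They conjectured that their general construction is always optimal.

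We prove this conjecture, and so determine the largest PIR rate for all $p>t\geq 1$. Our upper bound holds over every finite alphabet, and for nonlinear codes as well as linear ones. We also describe the structure of the codes of optimal rate. When $s$ is an integer or $s>4$, we determine exactly the numbers of servers for which such a code exists.
\end{abstract}

\section{Introduction}

Private Information Retrieval (PIR), introduced in~\cite{CGKS98}, lets a user read an item of a database held by $k$ non-colluding servers while hiding the identity of the item from each of them. In the original model every server keeps the whole database. Fazeli, Vardy and Yaakobi~\cite{FVY15} showed that much of this storage can be saved: a linear $k$-server protocol can be emulated by $m>k$ servers, each keeping a small coded share of the database.

The codes that make this possible are defined as follows. The database consists of $p$ \emph{parts} $x_1,\ldots,x_p$, which are elements of a finite field. A \emph{$[t\times m,p]$ array code} has $m$ columns, called \emph{servers}, and each server has $t$ \emph{cells} holding linear combinations of the parts. A cell holding a single part is a \emph{singleton}. The code has the \emph{$k$-PIR property} if for each $i$ there are $k$ pairwise disjoint sets of servers, each of which can recover $x_i$. Its \emph{PIR rate} (or \emph{rate}) is $k/m$.

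For example, take $p=4$ and $t=2$. Let six servers store the six pairs of parts, and let four more servers each store one part and the sum of the other three. Four servers hold $x_1$ as a singleton. The other six form three pairs that recover $x_1$, such as $\{x_2,x_3\}$ and $\{x_4,\,x_1+x_2+x_3\}$. By symmetry, the code has rate $7/10$.

We write $s=p/t$, and we write $g(s,t)$ for the largest rate of a $[t\times m,p]$ array code as $m$ varies. It is known from~\cite{FVY15} that $g(s,1)=2^{s-1}/(2^s-1)$. The next two results are due to Blackburn and Etzion~\cite{BlEt16,BlEt19} and to Zhang, Wang, Wei and Ge~\cite{ZWWG19}, respectively.

\begin{theorem}
\label{thm:BE}
For every rational $s>1$ we have $\overline{\lim}_{t\to\infty}g(s,t)=(s+1)/(2s)$. If $t\geq2$ and $1\leq d\leq t$, then
\[
g(1+d/t,t)=\frac{(2d+1)t+d^2}{(t+d)(2d+1)}.
\]
\end{theorem}

\begin{theorem}
\label{thm:ZWWG}
If $t\geq 2$ and $s>2$, then $g(s,t)\leq (p^2+tp+2t)/(2p(p+1))$.
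\end{theorem}

Blackburn and Etzion also gave a construction for all $s$ and $t$, which they conjectured to be optimal. Its rate is smaller than the bound of Theorem~\ref{thm:ZWWG}. The closest work to ours is that of Wang and Zhang~\cite{WaZh23}, who used linear programming to confirm the conjecture for a wide range of parameters. The construction needs a great many servers. Chee, Kiah, Yaakobi and Zhang~\cite{CKYZ19} obtained the same rate with fewer, and the least number of servers for the optimal rate was found in~\cite{ZWWG19} when $s=1+d/t\leq2$ and $t>d^2-d$. (We know \cite{CKYZ19} and \cite{WaZh23} only through their abstracts and later summaries. No result of either paper is used below.)

The first goal of this paper is to prove the conjecture for all parameters. Let $R=\lceil s\rceil$, let $j_r=(r-1)t+1$ for $1\leq r\leq R-1$, and let $j_R=p-t+1$. Define
\begin{equation}
\label{eq:nu}
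\nu_1=1,\qquad \nu_{r+1}=\frac{p-rt}{j_{r+1}}\,\nu_r\quad(1\leq r\leq R-1),\qquad \sigma=\nu_1+\cdots+\nu_R .
\end{equation}
We show (Corollary~\ref{cor:main}) that for all $p>t\geq1$,
\begin{equation}
\label{eq:main}
g(s,t)=G(s,t):=\frac{p+t-1+1/\sigma}{2p}=\frac{s+1}{2s}-\frac{1-1/\sigma}{2st}.
\end{equation}
This is the rate of the Blackburn--Etzion construction, so the new part of~\eqref{eq:main} is the upper bound. We prove the bound for arbitrary encoding functions over an arbitrary finite alphabet. Hence neither nonlinear encoding (studied for $t=1$ in~\cite{HoLu22}) nor splitting the parts into smaller symbols can increase the rate.

The second goal is to understand the codes of rate $G(s,t)$. We show that their number of servers is always a multiple of an explicit integer $m_0(s,t)$, and that all large multiples occur. When $s$ is an integer or $s>4$, every multiple occurs. For non-integer $s$ between $2$ and $4$, we determine the least number of servers in general only to within a factor of $t$.

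The following notation is fixed throughout.
\begin{enumerate}
\item $p$ and $t$ are integers with $p>t\geq1$; $s=p/t$; and $[p]=\{1,\ldots,p\}$.
\item $R=\lceil s\rceil$ and $e=p-(R-1)t$, so $1\leq e\leq t$.
\item $j_r$, $\nu_r$, $\sigma$ and $G(s,t)$ are as defined above.
\item For $A\subseteq[p]$, $x_A$ is the tuple $(x_i)_{i\in A}$.
\item A code is \emph{optimal} if it has the $k$-PIR property with $k/m=G(s,t)$.
\end{enumerate}

In Section~\ref{sec:upper} we prove the upper bound and analyse the case of equality. In Section~\ref{sec:constructions} we construct optimal codes with a prescribed number of servers, and deduce~\eqref{eq:main}. Section~\ref{sec:servers} is concerned with the possible numbers of servers.

\section{Upper Bounds on the PIR Rate}
\label{sec:upper}

In this section the parts lie in any finite alphabet $Q$ of size $q\geq2$, and a server is any function $f:Q^p\to Q^t$. A set of servers \emph{recovers} $x_i$ if the values of these servers determine $x_i$, for all $x\in Q^p$. The $k$-PIR property is defined as before. Linear codes are a special case.

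\begin{theorem}
\label{thm:upper}
Every $[t\times m,p]$ array code with the $k$-PIR property, linear or not, satisfies $k/m\leq G(s,t)$.
\end{theorem}

We will give each server a weight for each part, so that every recovering set is heavy while the total weight of every server is small. Bounding disjoint recovering sets by such a fractional cover is standard linear programming duality; compare~\cite{KKSS20,WaZh23}. The work lies in choosing weights that are valid for all servers.

\subsection{The parts involved in a server}

For a server $f$, let $I(f)$ be the set of indices $i$ such that $f$ alone recovers $x_i$. Let $U(f)$ be the set of indices $i$ such that $f$ depends on $x_i$. Then $I(f)\subseteq U(f)$, and $f$ is a function of $x_{U(f)}$. Since $f$ takes at most $q^t$ values, $|I(f)|\leq t$. Put $Z(f)=U(f)\setminus I(f)$.

For $i\in Z(f)$, a \emph{helper set} for $i$ is a set $A\subseteq[p]\setminus\{i\}$ such that $f(x)$ and $x_A$ together determine $x_i$. Let $h(f,i)$ be the least size of a helper set for $i$, and put $h(f,i)=p$ if there is none.

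\begin{lemma}
\label{lem:server}
Let $f$ be a server with $|I(f)|=t-c$.
\begin{enumerate}
\item[\emph{(i)}] If $c=0$, then $Z(f)$ is empty.
\item[\emph{(ii)}] If $c=1$, then every helper set for $i\in Z(f)$ contains $Z(f)\setminus\{i\}$.
\item[\emph{(iii)}] The elements of $Z(f)$ that have a helper set can be partitioned into at most $c$ blocks, so that each block $B$ satisfies $|B|\leq h(f,i)+1$ for all $i\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I=I(f)$.

(i) The server takes at most $q^t$ values and determines $x_I$, which takes exactly $q^t$ values. So its values correspond bijectively to those of $x_I$, and $U(f)=I$.

(ii) Let $A$ be a helper set for $i$, and fix $x_{A\setminus I}$ arbitrarily. On this restricted domain $f(x)$ determines $x_I$, hence $x_A$, and hence $x_i$. As $x_{I\cup\{i\}}$ takes $q^t$ values, the argument of (i) shows that $f$ is a function of $x_{I\cup\{i\}}$ on the restricted domain. Therefore $U(f)\subseteq I\cup A\cup\{i\}$.

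(iii) We use a greedy argument of the kind familiar from locally repairable codes~\cite{GHSY12}. At step $\ell$, among the elements that have a helper set and are not yet in a block, choose $i_\ell$ with $h(f,i_\ell)$ smallest. Let $A_\ell$ be a smallest helper set for $i_\ell$. Let $B_\ell$ consist of those remaining elements that lie in $A_\ell\cup\{i_\ell\}$. Then $|B_\ell|\leq h(f,i_\ell)+1\leq h(f,i)+1$ for all $i\in B_\ell$.

Suppose the process takes $L$ steps. Let $J=I\cup\{i_1,\ldots,i_L\}$, and fix all parts outside $J$. The set $A_\ell$ contains none of $i_\ell,\ldots,i_L$. So from $f(x)$ we can find $x_I$, then $x_{i_1}$, then $x_{i_2}$, and so on. Hence $q^{|J|}\leq q^t$, that is, $L\leq c$.
\end{proof}

We say that $f$ has \emph{Type T$_1$} if $|I(f)|=t$. For $2\leq r\leq R$, it has \emph{Type T$_r$} if $|I(f)|=t-1$ and $|Z(f)|=j_r$. A server of Type T$_r$ has $|U(f)|=rt$ when $r<R$, and $U(f)=[p]$ when $r=R$. These are the types used in~\cite{BlEt16}.

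\subsection{The weights}

For $1\leq r\leq R$ let $\sigma_r=(\nu_r+\cdots+\nu_R)/\nu_r$, and for $r<R$ let $\rho_r=(p-rt)/j_{r+1}$. Then
\[
\sigma_1=\sigma,\qquad \sigma_R=1,\qquad \sigma_r=1+\rho_r\sigma_{r+1}\quad(r<R).
\]
The $j_r$ are strictly increasing, so the $\rho_r$ are positive and strictly decreasing. Downward induction on $r$ now gives $\sigma_1>\sigma_2>\cdots>\sigma_R$. Define
\[
u_r=\frac{\sigma_{r+1}}{\sigma j_{r+1}}\quad(1\leq r\leq R-1),\qquad u_R=0.
\]
Since $j_2\geq2$, we have
\begin{equation}
\label{eq:mono}
\tfrac12>u_1>u_2>\cdots>u_R=0.
\end{equation}
Also $p-t+1-j_r=p-rt$ for $r<R$, and so
\begin{equation}
\label{eq:identities}
j_ru_{r-1}=\frac{\sigma_r}{\sigma}\quad(2\leq r\leq R),\qquad
(p-t+1-j_r)u_r=\frac{\sigma_r-1}{\sigma}\quad(1\leq r\leq R).
\end{equation}

Put $u(0)=u_1$, and $u(N)=u_{\lceil N/t\rceil}$ for $1\leq N\leq p$. This function is non-increasing, and $u(p)=0$. The \emph{weight} of a server $f$ for the part $x_i$ is
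\[
w(f,i)=\begin{cases}
2 & \text{if } i\in I(f),\\
1+u(h(f,i)) & \text{if } i\in Z(f),\\
1-u(|U(f)|) & \text{if } i\notin U(f).
\end{cases}
\]
By~\eqref{eq:mono}, every weight is larger than $1/2$.

\begin{lemma}
\label{lem:cover}
If a set $F$ of servers recovers $x_i$, then $\sum_{f\in F}w(f,i)\geq2$. The inequality is strict when $|F|\geq3$.
\end{lemma}
\begin{proof}
Some server $f\in F$ depends on $x_i$, so $w(f,i)\geq1$. If $|F|\geq3$, the sum therefore exceeds $1+\frac12+\frac12$. If $|F|=1$, then $i\in I(f)$ and the sum is $2$.

Let $F=\{f,f'\}$. The claim is clear if $i\in I(f)$ or $i\in U(f')$. Otherwise $i\in Z(f)$, and $U(f')$ is a helper set for $i$, because $f'$ is a function of $x_{U(f')}$. Thus $h(f,i)\leq|U(f')|$, and the sum is $2+u(h(f,i))-u(|U(f')|)\geq2$.
\end{proof}

\begin{lemma}
\label{lem:total}
Every server $f$ satisfies
\begin{equation}
\label{eq:total}
\sum_{i=1}^p w(f,i)\leq p+t-1+\frac1\sigma .
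\end{equation}
If equality holds, then $f$ has Type T$_r$ for some $r$. Moreover, in that case $w(f,i)=1+u_{r-1}$ for $i\in Z(f)$, and $w(f,i)=1-u_r$ for $i\notin U(f)$.
\end{lemma}
\begin{proof}
Let $|I(f)|=t-c$ and $E=\sum_{i\in Z(f)}u(h(f,i))$. The left hand side of~\eqref{eq:total} is
\[
W=p+t-c+E-(p-|U(f)|)\,u(|U(f)|).
\]

\emph{Case 1: $c=0$.} By Lemma~\ref{lem:server}(i) and~\eqref{eq:identities}, $W=p+t-(p-t)u_1=p+t-1+1/\sigma$. The server has Type T$_1$, and its weights are as stated.

\emph{Case 2: $c=1$.} Let $j=|Z(f)|$, so $j\leq j_R$. Let $r\geq2$ be the smallest index with $j\leq j_r$. We claim that $u(h(f,i))\leq u_{r-1}$ for all $i\in Z(f)$. This is trivial if $r=2$. If $r\geq3$, then Lemma~\ref{lem:server}(ii) gives $h(f,i)\geq j-1>(r-2)t$, and the claim follows. Also $|U(f)|=t-1+j\leq rt$, so $u(|U(f)|)\geq u_r$. Hence
\[
W\leq p+t-1+ju_{r-1}-(p-t+1-j)u_r .
\]
The right hand side is strictly increasing in $j$. By~\eqref{eq:identities}, it equals $p+t-1+1/\sigma$ when $j=j_r$. This proves~\eqref{eq:total}. Equality forces $j=j_r$ and $u(h(f,i))=u_{r-1}$ for all $i\in Z(f)$, and the weights are then as stated.

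In the remaining cases $c\geq2$. We show that $E<c-1+1/\sigma$, which makes~\eqref{eq:total} strict.

\emph{Case 3: $c\geq2$ and $p\leq3t+1$.} First we check that $\sigma_2<2$. If $R=2$, then $\sigma_2=1$. If $R=3$, then $\sigma_2=1+(p-2t)/(p-t+1)<2$. Otherwise $p=3t+1$ and $R=4$, and
\[
\sigma_2=1+\frac{t+1}{2t+1}\Bigl(1+\frac{1}{2t+2}\Bigr)=1+\frac{2t+3}{4t+2}<2 .
\]
As $j_2\geq2$, it follows that $u_1<1/\sigma<1$. Since $|Z(f)|\leq p-t+c$, we obtain from~\eqref{eq:identities} that
\[
E\leq(p-t+c)u_1=1-\frac1\sigma+2u_1+(c-2)u_1<c-1+\frac1\sigma .
\]

\emph{Case 4: $c\geq2$ and $p\geq3t+2$.} Here $\rho_1=(p-t)/(t+1)\geq2$, so $\sigma\geq1+2\sigma_2\geq3$. Elements with no helper set contribute nothing to $E$. Partition the others as in Lemma~\ref{lem:server}(iii).

A block $B$ contributes at most $|B|\,u(|B|-1)$ to $E$. Write $u(|B|-1)=u_r$, so that $|B|\leq rt+1$. If $r\leq R-2$, the contribution is at most
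\[
j_{r+1}u_r=\frac{\sigma_{r+1}}{\sigma}\leq\frac{\sigma_2}{\sigma}<\frac12 .
\]
If $r\geq R-1$, it is at most
\[
p\,u_{R-1}=\frac{p}{\sigma(p-t+1)}<\frac{3}{2\sigma}\leq\frac12 .
\]
There are at most $c$ blocks, so $E\leq c/2\leq c-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each part has $k$ disjoint recovering sets, and all weights are positive. Summing over the parts and the $m$ servers, Lemmas~\ref{lem:cover} and~\ref{lem:total} give
\begin{equation}
\label{eq:double}
2kp\leq\sum_{i=1}^p\sum_f w(f,i)\leq m\,(p+t-1+1/\sigma).
\end{equation}
Thus $k/m\leq G(s,t)$.
\end{proof}

\subsection{Codes that attain the bound}

\begin{theorem}
\label{thm:structure}
In an optimal code with $m$ servers, linear or not, every server has one of the Types T$_1,\ldots,$T$_R$. Let $N_r$ be the number of servers of Type T$_r$.
\begin{enumerate}
\item[\emph{(i)}] $N_r=m\nu_r/\sigma$ for $1\leq r\leq R$.
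\item[\emph{(ii)}] If $r\geq1$ and $(r+1)t\leq p$, there is an integer $c_r$ with the following property. Every $rt$-subset of $[p]$ is $U(f)$ for exactly $c_r$ servers of Type T$_r$, and every $(rt+1)$-subset is $Z(f)$ for exactly $c_r$ servers of Type T$_{r+1}$.
\item[\emph{(iii)}] $p$ divides $eN_{R-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Equality holds throughout~\eqref{eq:double}. So every server has a type, and has the weights given in Lemma~\ref{lem:total}. Moreover, for each $i$ the $k$ recovering sets partition the servers, and each of them has weight exactly $2$.

By Lemma~\ref{lem:cover}, each recovering set is a single server with $i\in I(f)$, or a pair. The numbers $u_1,\ldots,u_{R-1}$ are positive and distinct, so the weights in a pair are $1-u_r$ and $1+u_r$ for some $r<R$. Hence, for each $r<R$, the pairs match the servers $f'$ of Type T$_r$ with $i\notin U(f')$ bijectively to the servers $f$ of Type T$_{r+1}$ with $i\in Z(f)$. Summing over $i$ gives $(p-rt)N_r=j_{r+1}N_{r+1}$, and (i) follows from~\eqref{eq:nu}.

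If $f'$ is matched to $f$, then $U(f')$ is a helper set for $i$. So $Z(f)\setminus\{i\}\subseteq U(f')$ by Lemma~\ref{lem:server}(ii). When $(r+1)t\leq p$ we have $j_{r+1}=rt+1$, and therefore $Z(f)=U(f')\cup\{i\}$. So for every $rt$-set $U$ and every $i\notin U$, the number of servers of Type T$_r$ with $U(f')=U$ equals the number of servers of Type T$_{r+1}$ with $Z(f)=U\cup\{i\}$. The inclusion graph between $rt$-subsets and $(rt+1)$-subsets is connected, which proves (ii).

For each $i$ there are $m-k$ pairs, so exactly $m-k$ servers do not depend on $x_i$. By (ii), the number of these of any Type T$_r$ with $r\leq R-2$ is independent of $i$. The same therefore holds for Type T$_{R-1}$. Each server of that type omits $e$ parts, so the common number is $eN_{R-1}/p$. This proves (iii).
\end{proof}

Call a positive integer $m$ \emph{feasible} if all of the numbers
\begin{equation}
\label{eq:feasible}
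N_r=\frac{m\nu_r}{\sigma}\quad(1\leq r\leq R),\qquad
c_r=N_r\Big/\binom{p}{rt}\quad(1\leq r\leq s-1),\qquad
\frac{eN_{R-1}}{p}
\end{equation}
are integers. Each of them is $m$ times a positive rational number depending only on $s$ and $t$. Let $m_0=m_0(s,t)$ be the least common multiple of the denominators of these rationals, written in lowest terms. The feasible integers are exactly the positive multiples of $m_0$. From~\eqref{eq:nu} we have
\begin{equation}
\label{eq:counts}
N_{r+1}=c_r\binom{p}{rt+1}\quad(1\leq r\leq s-1),\qquad (p-t+1)N_R=eN_{R-1}.
\end{equation}

\begin{corollary}
\label{cor:divisible}
The number of servers in an optimal code is a multiple of $m_0(s,t)$.
\end{corollary}

\section{Constructions and Lower Bounds}
\label{sec:constructions}

The server types and the pairing of servers in this section are those of Blackburn and Etzion~\cite{BlEt16,BlEt19}. Their construction repeats all servers of a given type equally often. We instead select only as many servers as Theorem~\ref{thm:structure} requires. Economies of this kind appear in~\cite{CKYZ19}, and for integer $s$ our codes may overlap with the ones given there. We rely on Hall's theorem~\cite{Hal35}.

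\begin{theorem}
\label{thm:Hall}
A finite bipartite graph with sides of equal size has a perfect matching if every set $X$ of vertices on the first side has at least $|X|$ neighbours. In particular, this holds when the graph is regular of positive degree.
\end{theorem}

\subsection{Matchings between families of sets}

An \emph{$a$-family} on a set of $v$ points is a non-empty multiset of $a$-subsets. It is \emph{uniform} if all $\binom va$ subsets have the same multiplicity. It is \emph{balanced} if any two of these multiplicities differ by at most $1$, and all points lie in equally many members. Let $\kappa(\cA)$ be the largest multiplicity in $\cA$ divided by the smallest, with $\kappa(\cA)=\infty$ if some subset is absent.

A balanced family whose size is divisible by $\binom va$ is uniform. If $\ell$ is a positive integer, a balanced family of size at least $\ell\binom va$ has $\kappa\leq1+1/\ell$. The next lemma is well known.

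\begin{lemma}
\label{lem:balanced}
If $v$ divides $aN$, there is a balanced $a$-family of size $N$ on $v$ points.
\end{lemma}
\begin{proof}
Take $\lfloor N/\binom va\rfloor$ copies of every $a$-subset. Complete the family with a collection $\mathcal F$ of distinct subsets, chosen to minimise the sum of the squares of the point degrees. Suppose that the degree of $i$ exceeds that of $i'$ by at least $2$. Then some $A\in\mathcal F$ contains $i$ but not $i'$, and has $(A\setminus\{i\})\cup\{i'\}\notin\mathcal F$. Replacing $A$ by this set lowers the sum, a contradiction. So the degrees differ by at most $1$. Their average $aN/v$ is an integer, so they are equal.
\end{proof}

A \emph{nesting} of a family $\cA$ in a family $\cB$ is a bijection from the members of $\cA$ to the members of $\cB$ under which each set is contained in its image.

\begin{lemma}
\label{lem:nest}
Let $\cA$ be an $a$-family and $\cB$ a $b$-family on the same $v$ points, both of size $N$, where $a\leq b$. A nesting of $\cA$ in $\cB$ exists if both families are uniform. It also exists if $1\leq a<b$ and
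\begin{equation}
\label{eq:kappa}
\kappa(\cA)\kappa(\cB)\leq\Bigl(1+\frac1{a+1}\Bigr)\Bigl(1+\frac1{v-a}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
If both families are uniform, the inclusion graph between their members is regular, and Theorem~\ref{thm:Hall} applies.

For the second statement we use the eigenvalue argument of Tanner~\cite{Tan84}. Let $X$ be a set containing a proportion $\alpha>0$ of the $a$-subsets. Let $Y$ be the set of $b$-subsets that contain an element of $X$, and let $\beta$ be its proportion among all $b$-subsets. Put
\[
\theta=\frac{a(v-a-1)}{(a+1)(v-a)} .
\]
We claim that
\begin{equation}
\label{eq:odds}
\alpha(1-\beta)\leq\theta\beta(1-\alpha).
\end{equation}
By double counting, $\beta$ does not decrease as $b$ grows. So it suffices to prove~\eqref{eq:odds} for $b=a+1$.

For a uniformly random $(a+1)$-subset, let $\phi$ be the proportion of its $a$-subsets that lie in $X$. Let $\chi$ be the indicator vector of $X$. Let $J$ be the adjacency matrix of the Johnson graph, in which two $a$-subsets are adjacent when they share $a-1$ points. Then $\mathbb E\phi=\alpha$ and
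\[
\mathbb E\phi^2=\frac{\chi^{T}P\chi}{\binom va},\qquad\text{where}\quad P=\frac{(v-a)\,\mathrm{Id}+J}{(a+1)(v-a)} .
\]
The eigenvalues of $J$ are $(a-\ell)(v-a-\ell)-\ell$ for $0\leq\ell\leq\min(a,v-a)$, and the eigenspace for $\ell=0$ consists of the constant vectors~\cite[Theorem~9.1.2]{BCN89}. So $P$ fixes the constant vectors, and its other eigenvalues are at most $\theta$. Hence $\mathbb E\phi^2\leq\alpha^2+\theta\alpha(1-\alpha)$. Since $\phi$ vanishes outside $Y$, the Cauchy--Schwarz inequality gives $\alpha^2\leq\beta\,\mathbb E\phi^2$. These two inequalities imply~\eqref{eq:odds}.

Now let $y$ be the number of members of $\cA$ in $X$, and $z$ the number of members of $\cB$ in $Y$. Condition~\eqref{eq:kappa} implies that $\theta\kappa(\cA)\kappa(\cB)\leq1$. Bounding $y$ and $N-z$ using the largest multiplicities, and $z$ and $N-y$ using the smallest, we obtain from~\eqref{eq:odds} that
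\[
y(N-z)\leq\theta\kappa(\cA)\kappa(\cB)\,z(N-y)\leq z(N-y).
\]
Thus $y\leq z$, which is the condition of Theorem~\ref{thm:Hall}.
\end{proof}

\subsection{Codes of optimal rate}

\begin{construction}[$m$ feasible, with $N_r$ and $c_r$ as in~\eqref{eq:feasible}]
\label{con:main}
On the point set $[p]$, choose a balanced $e$-family $\cA$ of size $N_{R-1}$ and a balanced $(t-1)$-family $\cS$ of size $N_R$. These exist by Lemma~\ref{lem:balanced}, because $eN_{R-1}/p$ and $(t-1)N_R/p=N_R-eN_{R-1}/p$ are integers.

For $1\leq r\leq R-2$, let $\cU_r$ consist of $c_r$ copies of every $rt$-subset, and let $\cZ_{r+1}$ consist of $c_r$ copies of every $(rt+1)$-subset. Let $\cU_{R-1}$ consist of the complements of the members of $\cA$. By~\eqref{eq:counts}, $\cU_r$ and $\cZ_r$ have $N_r$ members. The servers are as follows.
\begin{itemize}
\item Type T$_1$: for each $U\in\cU_1$, a server stores the $t$ parts indexed by $U$.
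\item Type T$_r$, $2\leq r\leq R-1$: choose a nesting of $\cZ_r$ in $\cU_r$. For each of its pairs $Z\subseteq U$, a server stores $\sum_{\ell\in Z}x_\ell$ and the $t-1$ parts indexed by $U\setminus Z$.
\item Type T$_R$: for each $S\in\cS$, a server stores the $t-1$ parts indexed by $S$ and the sum of all the other parts.
\end{itemize}
\end{construction}

Only sums are used, so the code is linear over any field. It is also defined over any finite alphabet, regarded as a cyclic group.

\begin{theorem}
\label{thm:construction}
Let $m$ be feasible. Suppose that $s$ is an integer, or that $e=1$, or that $N_{R-1}\geq t\binom pt$. Then the nestings in Construction~\ref{con:main} exist, and the resulting code is optimal.
\end{theorem}
\begin{proof}
For $2\leq r\leq R-2$ the families $\cZ_r$ and $\cU_r$ are uniform, so Lemma~\ref{lem:nest} provides a nesting. For $i\in[p]$, define two families on $[p]\setminus\{i\}$ by
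\[
\cA_i=\{A\setminus\{i\}: A\in\cA,\ i\in A\},\qquad \cS_i=\{S\in\cS: i\notin S\},
\]
keeping multiplicities. By~\eqref{eq:counts}, both have size $eN_{R-1}/p$. We show that there is
\begin{enumerate}
\item[(a)] a nesting of $\cZ_{R-1}$ in $\cU_{R-1}$, if $R\geq3$; and
\item[(b)] a nesting of $\cA_i$ in $\cS_i$, for each $i$.
\end{enumerate}

If $s$ is an integer, then $e=t$, $N_{R-1}=c_{R-1}\binom pt$ and $N_R=c_{R-1}\binom p{t-1}$. So all the families involved are uniform, and Lemma~\ref{lem:nest} gives (a) and (b). If $e=1$, then $\cA$ is uniform, which gives (a). The members of $\cA_i$ are then empty, which gives (b).

Otherwise $2\leq e\leq t-1$ and $N_{R-1}\geq t\binom pt$. Since $e\leq t-1\leq p-1-e$, we have
\[
N_{R-1}\geq p\binom{p-1}{t-1}\geq p\binom{p-1}{e}=(p-e)\binom pe,\qquad
N_R=\frac{eN_{R-1}}{p-t+1}\geq e\binom p{t-1}.
\]
Therefore
\[
\kappa(\cA_i)\leq\kappa(\cA)\leq1+\frac1{p-e},\qquad \kappa(\cS_i)\leq\kappa(\cS)\leq1+\frac1e .
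\]
Lemma~\ref{lem:nest} with $(v,a,b)=(p-1,e-1,t-1)$ gives (b). The same lemma with $(v,a,b)=(p,e,t+e-1)$ nests $\cA$ in the uniform family of complements of members of $\cZ_{R-1}$. Taking complements gives (a).

Now fix $i$. We pair up all the servers that do not hold the singleton $x_i$. The cells of a server $f'$ add up to $\sum_{\ell\in U(f')}x_\ell$.

For $r\leq R-2$ and each $rt$-set $U$ with $i\notin U$, pair the $c_r$ servers of Type T$_r$ having $U(f')=U$ with the $c_r$ servers of Type T$_{r+1}$ having $Z(f)=U\cup\{i\}$. Each such pair recovers $x_i$ by a subtraction.

There remain the servers $f'$ of Type T$_{R-1}$ with $i\notin U(f')$, and the servers $f$ of Type T$_R$ with $i\in Z(f)$. Pair them using (b). If $A\setminus\{i\}\subseteq S$ are the corresponding sets, then $U(f')=[p]\setminus A$ consists of $Z(f)\setminus\{i\}$ together with some elements of $S$. The parts indexed by $S$ are singletons of $f$, so this pair also recovers $x_i$.

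The number of pairs is the number of servers that do not depend on $x_i$, and this is the same for all $i$. So the number $\lambda$ of servers holding the singleton $x_i$ is also the same for all $i$. Counting singletons gives $p\lambda=(t-1)m+N_1=(t-1+1/\sigma)m$. The code therefore has the $k$-PIR property with $k=\lambda+(m-\lambda)/2=mG(s,t)$.
\end{proof}

Theorem~\ref{thm:construction} applies to every sufficiently large multiple of $m_0$. Together with Theorem~\ref{thm:upper}, it gives our main result.

\begin{corollary}
\label{cor:main}
For all integers $p>t\geq1$, with $s=p/t$,
\[
g(s,t)=\frac{p+t-1+1/\sigma}{2p}.
\]
This is the largest rate of a linear code over any given finite field. It is also the largest rate of an arbitrary code over any given finite alphabet of size at least $2$.
\end{corollary}

When $R=2$ we have $\sigma=(2e+1)/(e+1)$, and we recover the formula of Theorem~\ref{thm:BE}. When $t=1$ we have $\nu_r=\binom pr/p$, and we recover the value $2^{s-1}/(2^s-1)$. Two further cases are
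\[
g(3,t)=\frac{16t^2+7t+1}{24t^2+15t+3},\qquad
g(7/3,3t)=\frac{160t^2+45t+3}{224t^2+77t+7}.
\]

Let $M(s,t,k)$ be the least number of servers in a code with the $k$-PIR property. Placing copies of one optimal code side by side shows that $M(s,t,k)=k/G(s,t)+O(1)$ as $k\to\infty$, for fixed $s$ and $t$.

\section{The Number of Servers in an Optimal Code}
\label{sec:servers}

We now show that the necessary condition of Corollary~\ref{cor:divisible} is usually sufficient.

\begin{theorem}
\label{thm:servers}
Suppose that at least one of the following holds:
\begin{enumerate}
\item[\emph{(i)}] $s$ is an integer, or $p\equiv1\pmod t$;
\item[\emph{(ii)}] $s>4$;
\item[\emph{(iii)}] $s>2$ and $m\geq t\,m_0(s,t)$;
\item[\emph{(iv)}] $m\geq\sigma t\binom pt$.
\end{enumerate}
Then an optimal code with $m$ servers exists if and only if $m_0(s,t)$ divides $m$. In particular, in cases \emph{(i)} and \emph{(ii)} the least number of servers in an optimal code is exactly $m_0(s,t)$.
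\end{theorem}
\begin{proof}
The condition is necessary by Corollary~\ref{cor:divisible}. Suppose that $m_0$ divides $m$. Case (i) is contained in Theorem~\ref{thm:construction}. For the other cases, reversing the order of the numerators gives
\[
\frac{N_{R-1}}{N_1}=\prod_{r=1}^{R-2}\frac{p-rt}{rt+1}=\prod_{r=1}^{R-2}\frac{rt+e}{rt+1}\geq1 .
\]
So by Theorem~\ref{thm:construction} it is enough to show that $N_1\geq t\binom pt$. In case (iv) this is immediate, as $N_1=m/\sigma$.

When $s>2$ we have $N_1=c_1\binom pt$, so we need $c_1\geq t$. In case (iii), $c_1$ is a positive multiple of $m/m_0\geq t$. In case (ii) we have $p\geq4t+1$, and $c_1\binom p{t+1}=N_2=c_2\binom p{2t}$ with $c_2\geq1$. Hence
\[
c_1\geq\binom p{2t}\Big/\binom p{t+1}=\prod_{\ell=2}^t\frac{p-2t-1+\ell}{t+\ell}\geq\prod_{\ell=2}^t\frac{2t+\ell}{t+\ell}\geq\Bigl(\frac32\Bigr)^{t-1}>t-1 .
\]
Since $c_1$ is an integer, $c_1\geq t$.
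\end{proof}

\begin{corollary}
\label{cor:integer}
Let $s\geq2$ be an integer. Let $c_1,\ldots,c_{s-1}$ be the positive integers with greatest common divisor $1$ that satisfy $c_r\binom p{rt+1}=c_{r+1}\binom p{(r+1)t}$ for $1\leq r\leq s-2$. Then the least number of servers in an optimal code is
\[
m_0(s,t)=c_1\binom pt+\sum_{r=1}^{s-1}c_r\binom p{rt+1}.
\]
In particular, $m_0(2,t)=\binom{2t+1}{t}$.
\end{corollary}
\begin{proof}
By~\eqref{eq:counts}, the numbers $c_r$ in~\eqref{eq:feasible} satisfy the stated relations, which determine them up to a common factor. If they are integers, then so are all the $N_r$, and so is $eN_{R-1}/p=c_{s-1}\binom{p-1}{t-1}$. Now apply Theorem~\ref{thm:servers}(i).
\end{proof}

Some values are listed below. In each column $m_0$ is the least number of servers in an optimal code.
\[
\begin{array}{c|ccccccc}
(s,t)&(2,2)&(2,3)&(7/3,3)&(5/2,2)&(3,2)&(3,3)&(4,2)\\\hline
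g(s,t)&7/10&5/7&52/77&29/45&79/129&83/132&407/708\\
m_0(s,t)&10&35&77&45&129&528&708
\end{array}
\]
For comparison, the code of rate $52/77$ in~\cite{BlEt16} has $231$ servers. However, no optimal code with $s\geq2$ can be small.

\begin{corollary}
If $s\geq2$, every optimal code has at least $\binom{p}{\lfloor s/2\rfloor t}\geq2^{p/4}$ servers.
\end{corollary}
\begin{proof}
Let $r=\lfloor s/2\rfloor$. Then $r+1\leq s$ and $p/4\leq rt\leq p/2$. By Theorem~\ref{thm:structure}, $m\geq N_r\geq\binom p{rt}\geq2^{rt}$.
\end{proof}

\begin{remark}
We have not determined the least number of servers when $s<4$ and $2\leq e\leq t-1$. If moreover $s>2$, Theorem~\ref{thm:servers} places it between $m_0$ and $t\,m_0$. If $s=1+d/t<2$, then $m_0=p(2d+1)/\gcd(p,d^2+d)$. This value is attained when $t>d^2-d$ by~\cite{ZWWG19}, while for general $d$ we show only that all sufficiently large multiples of it occur.
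\end{remark}

\end{document}
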